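\documentclass[12pt]{article}

\title{Edge Growth in Digraph Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\claim}[1]{\bigskip\noindent(#1)}

\begin{document}

\maketitle

\begin{abstract}
DeVos and Thomass\'e conjectured that squaring a regular oriented graph at least doubles its number of edges. This would follow from a conjecture of Seymour and Jackson on Eulerian digraphs, and more generally from an inequality that Thomass\'e proposed for all oriented graphs. We prove Thomass\'e's inequality, which is sharp, for every oriented graph without a certain kind of small vertex cut. This includes all acyclic digraphs. We also prove it for all tournaments, and we show that $e(D^2)\ge\frac85e(D)$ for every regular oriented graph $D$. The three conjectures remain open in general.
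\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and \emph{oriented}: they have no loops, parallel edges or directed cycles of length two. For such a digraph $D$ we write $V$ for its vertex set, $v(D)$ and $e(D)$ for its numbers of vertices and edges, and $d^+(v)$ and $d^-(v)$ for the outdegree and indegree of $v$. We call $D$ \emph{Eulerian} if $d^+(v)=d^-(v)$ for all $v$, and \emph{$d$-regular} if all these degrees equal $d$. Let $\dist(u,v)$ be the length of a shortest directed path from $u$ to $v$, or $\infty$ if there is none. The \emph{square} $D^2$ has an edge $uv$ whenever $1\le\dist(u,v)\le2$; unlike $D$, it may contain opposite edges. For $X\subseteq V$, let $\partial^+X$ be the set of vertices outside $X$ with an inneighbour in $X$, and $\partial^-X$ the set of those with an outneighbour in $X$.

Let $A$ be a subset of a finite group with $A\cap A^{-1}=\{1\}$. A theorem of Kemperman~\cite{Ke} gives $|A^2|\ge2|A|-1$. In the language of digraphs it reads as follows.

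\begin{theorem}[Kemperman]
Every oriented Cayley graph $D$ satisfies $e(D^2)\ge2e(D)$.
\end{theorem}

Hamidoune~\cite{Ha1,Ha2} extended this to vertex-transitive digraphs. One would like to know how much of such growth is due to symmetry and how much to regularity alone. For undirected graphs this question was raised by Hegarty~\cite{He} and is now well understood. Squares need not grow by a constant factor~\cite{He,Go}, the best factor for cubes is $\frac74$ by a theorem of DeVos and Thomass\'e~\cite{DT}, and higher powers are treated in~\cite{DMS,Po}. For oriented graphs, DeVos and Thomass\'e conjectured in~\cite{DT} that regularity suffices. The Eulerian version is attributed to Seymour and Jackson in Sullivan's survey~\cite[Conjecture 6.15]{Su}.

\begin{conjecture}\label{double}
The inequality $e(D^2)\ge2e(D)$ holds
\begin{itemize}
\item[\rm(a)] {\rm(DeVos, Thomass\'e)} for every regular oriented graph $D$;
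\item[\rm(b)] {\rm(Seymour, Jackson)} for every Eulerian oriented graph $D$.
\end{itemize}
\end{conjecture}

The same survey~\cite[Section 6.8]{Su} records a stronger conjecture, with no hypothesis on the degrees.

\begin{conjecture}[Thomass\'e]\label{imb}
Every oriented graph $D$ satisfies
\begin{equation}\tag{$*$}
e(D^2)\ \ge\ 2e(D)-\sum_{v\in V}|d^+(v)-d^-(v)|+|\{v: d^+(v)>d^-(v)\}|.
\end{equation}
\end{conjecture}

Conjecture~\ref{double} is the averaged form of Seymour's second neighbourhood conjecture, which asks only for one vertex whose outdegree doubles. That conjecture was recently proved by OpenAI~\cite{OA}, and Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT} then found a short proof. Neither paper bounds the average. We do not settle Conjecture~\ref{double} either, but we show that it can fail, and that $(*)$ can fail, only in the presence of one specific configuration.

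A set $X\subseteq V$ is an \emph{out-pocket} if
\begin{itemize}
\item it has a vertex $r$ with $\dist(x,r)\ge3$ for every other $x\in X$, and
\item $|\partial^+X|<d^+(x)$ for every $x\in X$.
\end{itemize}
An \emph{in-pocket} is an out-pocket of the digraph obtained by reversing all edges. A \emph{pocket} is a set of either kind.

\begin{theorem}\label{main}
Every oriented graph without pockets satisfies $(*)$. In particular, every Eulerian oriented graph $D$ without pockets satisfies $e(D^2)\ge2e(D)$.
\end{theorem}

In an out-pocket every vertex has an outneighbour in $X\setminus\{r\}$, so this set contains a directed cycle. Hence $(*)$ holds whenever every directed cycle is within distance two of every vertex, in both directions. This covers all acyclic digraphs. It also covers all circular interval digraphs, that is, those with a cyclic vertex order in which an edge $uw$ forces the edges $uv$ and $vw$ for each $v$ on the way from $u$ to $w$. For a regular digraph with no directed triangle, the absence of pockets gives the conclusion vertex by vertex. So the content of Theorem~\ref{main} lies in digraphs with triangles or with unequal degrees.

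The bound cannot be improved. Take vertices $1,\ldots,n$ with $n\ge2d+1$, and an edge $ij$ whenever $1\le j-i\le d$. Both sides of $(*)$ are then equal to $2dn-d(2d+1)$. If the differences are taken modulo $n$, both sides equal $2dn$. Equality also holds for all transitive tournaments. None of these digraphs has a pocket.

General tournaments may have pockets, and we treat them by another argument. An oriented graph is \emph{quasi-transitive} if the ends of each directed path of length two are adjacent. Tournaments and partial orders are examples.

\begin{theorem}\label{quasi}
Every quasi-transitive oriented graph satisfies $(*)$.
\end{theorem}

The second neighbourhood conjecture itself was proved for tournaments by Fisher~\cite{Fi} and for quasi-transitive digraphs by Gutin and Li~\cite{GL}.

In a $d$-regular oriented graph, each outneighbourhood contains a vertex with fewer than $d/2$ outneighbours inside it. This gives $e(D^2)\ge\frac32e(D)$, and we know of no better bound in the literature. The method of Theorem~\ref{main} improves it, whether or not there are pockets.

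\begin{theorem}\label{regular}
Every regular oriented graph $D$ satisfies $e(D^2)\ge\frac85e(D)$.
\end{theorem}

Digraphs with unbalanced degrees, acyclic ones for instance, may seem irrelevant to Conjecture~\ref{double}. Our last result shows that they are not: part (b) already implies $(*)$ without its final term.

\begin{theorem}\label{equiv}
Conjecture~\ref{double}(a) is equivalent to the statement that $e(D^2)\ge2d\,v(D)$ for every oriented graph whose indegrees and outdegrees are all at least $d$. Conjecture~\ref{double}(b) is equivalent to the statement that every oriented graph satisfies
\[ e(D^2)\ge2\sum_{v\in V}\min\{d^+(v),d^-(v)\}. \]
\end{theorem}

What remains is to handle pockets without loss. Our proof of Theorem~\ref{main} excludes them only in claim (5) below, and the proof of Theorem~\ref{regular} loses a factor of two at the corresponding step.

\section{Proofs}

For $X\subseteq V$ put $N^+[X]=X\cup\partial^+X$, $N^-[X]=X\cup\partial^-X$ and $b(X)=|\partial^+X|$. We write $N^\pm[v]$ for $N^\pm[\{v\}]$. The function $b$ is submodular:
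\[ b(X\cap Y)+b(X\cup Y)\le b(X)+b(Y). \]
Let $N=\sum_ub(N^+[u])$ be the number of ordered pairs at distance exactly two, so that $e(D^2)=e(D)+N$.

An \emph{extension} of $D$ is an oriented graph $H$ on $V$ that contains $D$. Write $H_u$ for the set consisting of $u$ and its outneighbours in $H$. The symbols $b$, $N^\pm$, $\partial^\pm$ and $\dist$ always refer to $D$. We use the following result, the key step in the short proof of the second neighbourhood conjecture. It is stated in~\cite[Theorem 1]{BCCT} for every extension whose sum cannot be decreased by adding edges.

\begin{theorem}[Bourneuf, Charbit, Coulomb, Thomass\'e]\label{bcct}
Let $H$ be an extension of $D$ minimizing $\sum_ub(H_u)$, and let $R_v=\bigcap_{u\in N^-[v]}H_u$. Then $\sum_vb(R_v)\le\sum_ub(H_u)$.
\end{theorem}

If $R_v=\{v\}$ for all $v$, this says that $e(D)\le N$. In general $b(R_v)$ can be far smaller than $d^+(v)$. Our plan is to shrink the sets $R_v$ and $H_u$ together, forbidding one vertex at a time, and to compare the growth of the two sums. We work with smallest minimizers of $b$, as is done in Hamidoune's theory of atoms~\cite{Ha2} and in~\cite{BCCT}.

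Fix $H$ and the sets $R_v$ as in Theorem~\ref{bcct}. For a set $Z\subseteq V$ of forbidden vertices, define
\begin{align*}
\mathcal L_u(Z)&=\{X:\ N^+[u]\subseteq X\subseteq N^+[u]\cup(H_u\setminus Z)\},\\
\mathcal K_v(Z)&=\{X:\ \{v\}\subseteq X\subseteq\{v\}\cup(R_v\setminus Z)\}.
\end{align*}
Let $\lambda_u(Z)$ and $\kappa_v(Z)$ be the minimum values of $b$ on these two families. Both families are closed under union and intersection. By submodularity, each has a minimizer that is contained in all its other minimizers. We call these sets $L_u(Z)$ and $K_v(Z)$. The first four claims hold for every oriented graph.

\claim{1} $\sum_v\kappa_v(\emptyset)\le\sum_u\lambda_u(\emptyset)$, and $\sum_u\lambda_u(Z)\le N$ for every $Z$.

\smallskip

Replacing $H_u$ by a member of $\mathcal L_u(\emptyset)$ yields another extension, so $\lambda_u(\emptyset)=b(H_u)$. Since $R_v\in\mathcal K_v(\emptyset)$, the first inequality follows from Theorem~\ref{bcct}. The second holds because $N^+[u]\in\mathcal L_u(Z)$.

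\claim{2} If $u\in N^-[v]$, then $K_v(Z)\subseteq L_u(Z)$.

\smallskip

Write $K=K_v(Z)$ and $L=L_u(Z)$. We have $v\in N^+[u]\subseteq L$ and $K\setminus\{v\}\subseteq H_u\setminus Z$. Thus $K\cap L\in\mathcal K_v(Z)$ and $K\cup L\in\mathcal L_u(Z)$. Therefore
\[ b(K\cap L)\le b(K)+b(L)-b(K\cup L)\le b(K). \]
So $K\cap L$ is a minimizer in $\mathcal K_v(Z)$, and it must contain $K$.

\claim{3} If $w\in K_v(Z)\setminus\{v\}$, then $\dist(w,v)\ge3$.

\smallskip

Otherwise $D$ has an edge $wu$ with $u\in N^-[v]$. But $w\in R_v\subseteq H_u$, so $H$ contains both $wu$ and $uw$, a contradiction.

\claim{4} Let $w\notin Z$ and $Z'=Z\cup\{w\}$. For every $v$ we have $\kappa_v(Z')\le\kappa_v(Z)+1$, and $\kappa_v(Z')=\kappa_v(Z)$ unless $w\in K_v(Z)\setminus\{v\}$. If $S$ is any set of vertices $v$ with $w\in K_v(Z)\setminus\{v\}$, then
\[ \sum_u\lambda_u(Z')-\sum_u\lambda_u(Z)\ \ge\ |S|+|\partial^-(S\cup\{w\})|-d^-(w). \]

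\smallskip

Passing from $Z$ to $Z'$ only removes sets from our families, so no minimum decreases. If $w\notin K_v(Z)\setminus\{v\}$, then $K_v(Z)\in\mathcal K_v(Z')$. Otherwise $K_v(Z)\setminus\{w\}\in\mathcal K_v(Z')$, and deleting one vertex from a set increases $b$ by at most one. This proves the assertions about $\kappa_v$.

Now let $u\in N^-[S]\setminus N^-[w]$. By (2) we have $w\in L_u(Z)$, so every minimizer in $\mathcal L_u(Z)$ contains $w$. As $w\notin N^+[u]$, no member of $\mathcal L_u(Z')$ contains $w$. Hence $\lambda_u(Z')\ge\lambda_u(Z)+1$. The number of such vertices $u$ is
\[ |N^-[S\cup\{w\}]|-|N^-[w]|=|S|+|\partial^-(S\cup\{w\})|-d^-(w). \]

\bigskip

\noindent{\it Proof of Theorem \ref{main}:}
Suppose that $D$ has no pockets, and put
\[ p(v)=\min\{d^+(v),d^-(v)+1\},\qquad q(v)=\min\{d^+(v),d^-(v)\}. \]
We have $2q(v)=d^+(v)+d^-(v)-|d^+(v)-d^-(v)|$. Also $p(v)-q(v)$ is $1$ if $d^+(v)>d^-(v)$ and $0$ otherwise. So the right side of $(*)$ equals $\sum_vp(v)+\sum_vq(v)$.

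Given $Z$, call a vertex $v$ \emph{active} if $\kappa_v(Z)<p(v)$, and define
\[ \Pi(Z)=\sum_u\lambda_u(Z)-\sum_v\min\{\kappa_v(Z),p(v)\}+\sum_{w\in Z}\bigl(d^-(w)-q(w)\bigr). \]
By (1) we have $\Pi(\emptyset)\ge0$.

\claim{5} If some vertex is active, then $\Pi(Z\cup\{w\})\ge\Pi(Z)$ for some $w\notin Z$.

\smallskip

Choose an active vertex $v$ with $p(v)$ minimum, and let $K=K_v(Z)$. By (3), $K$ satisfies the first condition for an out-pocket, with $r=v$. It must therefore violate the second, so some $w\in K$ has
\[ d^+(w)\le b(K)\le p(v)-1. \]
Since $p(v)\le d^+(v)$, we have $w\ne v$, and consequently $w\notin Z$.

Let $S$ be the set of all active vertices $x$ with $w\in K_x(Z)\setminus\{x\}$, and let $W=S\cup\{w\}$. By (3), $\dist(w,x)\ge3$ for every $x\in S$. Since $W$ is not an in-pocket, some $x\in W$ has $d^-(x)\le|\partial^-W|$. If $x=w$, then $|\partial^-W|\ge q(w)$. If $x\in S$, the choice of $v$ gives the same conclusion:
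\[ |\partial^-W|\ge d^-(x)\ge p(x)-1\ge p(v)-1\ge d^+(w)\ge q(w). \]

Now add $w$ to $Z$. By (4), the first sum in $\Pi$ increases by at least $|S|+q(w)-d^-(w)$. In the second sum only the terms of vertices in $S$ can change, each by at most one. The third sum increases by $d^-(w)-q(w)$. Thus $\Pi$ does not decrease.

\bigskip

Starting from the empty set and applying (5) repeatedly, we reach a set $Z$ with $\Pi(Z)\ge0$ for which no vertex is active. The numbers $d^-(w)-q(w)$ are nonnegative, so (1) gives
\[ N\ \ge\ \sum_u\lambda_u(Z)\ \ge\ \sum_vp(v)-\sum_{w\in V}\bigl(d^-(w)-q(w)\bigr)\ =\ \sum_vp(v)+\sum_vq(v)-e(D). \]
Adding $e(D)$ to both sides yields $(*)$.
\quad\quad$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{regular}:}
Let $D$ be $d$-regular with $d\ge1$ and $n$ vertices. Note that $\kappa_v(Z)\le b(\{v\})=d$ for all $v$ and $Z$. Put $k=\sum_v\kappa_v(\emptyset)$. We obtain two lower bounds on $N$, one useful when $k$ is large and one when it is small.

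\claim{6} $2N\ge nd+k$.

\smallskip

Start with $Z=\emptyset$. While some $v$ has $\kappa_v(Z)<d$, choose $w\in K_v(Z)\setminus\{v\}$ and add it to $Z$. Consider one such step, and let $S$ be the set of all $x$ with $w\in K_x(Z)\setminus\{x\}$. Since $D$ is oriented, some vertex of $S\cup\{w\}$ has at most $|S|/2$ inneighbours in this set. Hence $|\partial^-(S\cup\{w\})|\ge d-|S|/2$. By (4), the step increases $\sum\lambda_u$ by at least $|S|/2$ and $\sum\kappa_x$ by at most $|S|$. When the process stops, $\sum\kappa_x=nd$. So (1) gives $N\ge k+\frac12(nd-k)$.

\claim{7} $3N\ge2nd-k$.

\smallskip

Fix a vertex $u$, let $X$ be the set of its $d$ outneighbours, and put $a=d-b(N^+[u])$. Every vertex of $X$ has at least $a$ outneighbours in $X$. For $w\in X$, write $K=K_w(\emptyset)$ and consider the sets
\[ X_1=X\cap K,\qquad X_2=X\cap\partial^+K,\qquad X_3=X\cap\partial^-\{w\}. \]
They are pairwise disjoint, by (3) and because $D$ is oriented. The set $X_1$ contains $w$, and each of its vertices has at least $a-|X_2|$ outneighbours in $X_1$. So $|X_1|\ge2(a-|X_2|)$. Together with $|X_1|+|X_2|+|X_3|\le d$, this gives
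\[ \kappa_w(\emptyset)\ge|X_2|\ge2a-d+|X_3|. \]
As $w$ ranges over $X$, the numbers $|X_3|$ add up to the number of edges inside $X$, which is at least $ad$. Therefore
\[ \sum_{w\in X}\kappa_w(\emptyset)\ \ge\ d(3a-d)\ =\ d\bigl(2d-3b(N^+[u])\bigr). \]
Now sum over $u$. Each vertex $w$ occurs $d$ times on the left, so $dk\ge d(2nd-3N)$.

\bigskip

Adding (6) and (7) gives $5N\ge3nd=3e(D)$, and hence $e(D^2)\ge\frac85e(D)$.
\quad\quad$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{quasi}:}
Let $D$ be quasi-transitive, and let $T$ be the set of its edges that lie in no directed triangle. The pairs at distance exactly two are the reverses of the edges outside $T$, so $e(D^2)=2e(D)-|T|$. Put $f(x,y)=1$ if $xy$ is an edge, $f(x,y)=-1$ if $yx$ is an edge, and $f(x,y)=0$ otherwise. Let $g(x)=\sum_yf(x,y)=d^+(x)-d^-(x)$. We have to show that
\[ |T|\le\sum_x|g(x)|-|\{x:g(x)>0\}|. \]

\claim{8} If $vw\in T$, then $f(v,y)\ge f(w,y)$ for every $y$.

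\smallskip

This is clear for $y\in\{v,w\}$, so let $y$ be another vertex. If $wy$ is an edge, then $v$ and $y$ are adjacent, and $vw\in T$ forces $f(v,y)=1$. Likewise, if $yv$ is an edge, then $f(w,y)=-1$. In all other cases $f(v,y)\ge0\ge f(w,y)$.

\bigskip

Following Havet and Thomass\'e~\cite{HT}, we use a median order, that is, a linear order on $V$ maximizing $\sum_{x<y}f(x,y)$. Moving one vertex past an interval cannot increase this sum. So if an interval $J$ ends just before $x$, then $\sum_{y\in J}f(y,x)\ge0$, and if $J$ begins just after $x$, then $\sum_{y\in J}f(x,y)\ge0$.

\claim{9} If $vw\in T$, then $v<w$.

\smallskip

Suppose $w<v$, and let $J$ be the set of vertices strictly between them. The two inequalities above, applied to $J\cup\{w\}$ and $J\cup\{v\}$, give $\sum_{y\in J}f(y,v)\ge1$ and $\sum_{y\in J}f(w,y)\ge1$. Adding them contradicts (8).

\claim{10} Every nonempty $F\subseteq T$ has an edge $vw$ such that at most $g(v)-g(w)-1$ edges of $F$ have tail $v$ or head $w$.

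\smallskip

Choose $vw\in F$ so that the interval $I=\{y:v\le y\le w\}$ is as long as possible. Let $A=\{x:xw\in F\}$ and $B=\{x:vx\in F\}$. By (9) and the choice of $vw$, both sets lie in $I$.

Deleting $A\cup\{w\}$ from $I$ leaves a union of intervals, each of which ends just before some $x\in A\cup\{w\}$. For such an interval $J$, claim (8) gives $\sum_{y\in J}f(y,w)\ge\sum_{y\in J}f(y,x)\ge0$. Since $f(x,w)=1$ for all $x\in A$, we obtain $\sum_{y\in I}f(y,w)\ge|A|$. Symmetrically, $\sum_{y\in I}f(v,y)\ge|B|$. Applying (8) once more to the vertices outside $I$, we get
\[ g(v)-g(w)\ \ge\ \sum_{y\in I}\bigl(f(v,y)+f(y,w)\bigr)\ \ge\ |A|+|B|. \]
Exactly $|A|+|B|-1$ edges of $F$ have tail $v$ or head $w$, which proves the claim.

\bigskip

Start with $F=T$. While $F$ is nonempty, choose $vw$ as in (10) and delete from $F$ all edges with tail $v$ or head $w$. The chosen edges $v_1w_1,\ldots,v_tw_t$ have distinct tails and distinct heads, and
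\[ |T|\le\sum_{i=1}^t\bigl(g(v_i)-1\bigr)-\sum_{i=1}^tg(w_i). \]
A vertex $x$ contributes $0$, $g(x)-1$, $-g(x)$ or $-1$ to the right side. This is at most $|g(x)|$ in all cases, and at most $|g(x)|-1$ when $g(x)>0$. The required bound follows.
\quad\quad$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{equiv}:}
Each of the two statements clearly implies the corresponding part of Conjecture~\ref{double}. For the converse, we place copies of a digraph in a blown-up triangle and correct the degrees by deleting edges between the parts.

Let $D$ be an oriented graph, and choose integers $m(x)$ with $0\le m(x)\le\min\{d^+(x),d^-(x)\}$. Put $h=e(D)-\sum_xm(x)$. Choose a sequence $x_1,\ldots,x_h$ containing each vertex $x$ exactly $d^+(x)-m(x)$ times, and a sequence $y_1,\ldots,y_h$ containing each vertex $y$ exactly $d^-(y)-m(y)$ times. Let $\ell=h+1$ and $M=\ell\,v(D)$. Define an oriented graph $D^*$ on $\mathbb Z_3\times\mathbb Z_\ell\times V$ with the following edges:
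\begin{itemize}
\item from $(i,s,x)$ to $(i,s,y)$ whenever $xy$ is an edge of $D$;
\item from $(i,s,x)$ to $(i+1,t,y)$, unless $(x,y,t)=(x_j,y_j,s+j)$ for some $1\le j\le h$.
\end{itemize}
Different values of $j$ exclude different edges. So $(i,s,x)$ has indegree and outdegree $M+m(x)$, and
\[ e(D^*)=3M^2+3\ell\sum_xm(x). \]
A path of length at most two whose ends have the same first coordinate uses only edges of the first kind. Hence
\[ e\bigl((D^*)^2\bigr)\le6M^2+3\ell\,e(D^2). \]
Thus $e((D^*)^2)\ge2e(D^*)$ implies $e(D^2)\ge2\sum_xm(x)$. The digraph $D^*$ is always Eulerian, and it is regular when $m$ is constant. Taking $m(x)=d$ for part (a), and $m(x)=\min\{d^+(x),d^-(x)\}$ for part (b), completes the proof.
\quad\quad$\Box$

\end{document}
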